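Claude

*Autonomous unpublished manuscript*

*Research Article*

# A Necessary and Sufficient Condition for the Recollapse of Closed Cosmological Models Minimally Coupled with Scalar Field

Closed Friedmann (FRW) and Bianchi IX models are investigated globally in the presence of a perfect fluid with $2/3<\gamma\le2$ and a scalar field rolling down a positive decreasing potential $V$. The slope $\lambda=-V'/V$ is assumed only to stay away from zero at infinity; it may oscillate or be unbounded. We prove that all these universes end in a big crunch if and only if $\int^\infty dt/(a\dot a)$ diverges along one flat solution without fluid. When $\lambda$ is eventually monotone, with any limit including zero, the condition is $\int^\infty|V'|^{-1}\exp(2\int^\phi V/V')\,d\phi=\infty$. This decides the simple exponential potential (including $\lambda=\sqrt2$), the double exponential potential, and the inverse power law potential. For $V=\phi^qe^{-\sqrt2\phi}$, recollapse is unavoidable exactly when $q\le1/2$, although the flat solutions accelerate forever for every $q>0$. We also classify the future of almost every rolling closed FRW solution.

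## 1. Introduction

Dynamical systems methods describe the possible futures of a cosmological model without solving its field equations. They have been especially useful for scalar fields, which serve as models of both inflation and dark energy. The phase space of the exponential potential is well understood, with a fluid and with curvature [1–3]. Inverse power law and double exponential potentials have been studied as quintessence [4–6], and rigorous late time results for shallow potentials are known in Bianchi types I–VIII [7]. Singh and Sonia [8] considered these three potentials together with a fluid and spatial curvature, and proposed late time attractors from a local study of fixed points.

With positive curvature, a local study cannot tell whether there are late times at all, since the Universe may recollapse [9]. Lin and Wald [10] proved that Bianchi IX models cannot expand forever under the dominant energy condition with nonnegative average pressure. A scalar field with a positive potential violates the pressure condition. Indeed, some type IX models expand forever with a cosmological constant [11] or with an exponential potential of slope $\lambda<\sqrt2$ [12]; see also [13] for the exponential case. The closest earlier result is that of Coley and Goliath [14]. For exactly exponential potentials, they found that closed FRW and Kantowski–Sachs models recollapse when $\lambda^2>2$ and can expand forever when $\lambda^2<2$, and they left type IX outside their global analysis. Miritzis [15] asked whether a closed universe with ordinary matter and a general nonnegative potential can avoid recollapse, and gave a partial answer for potentials with a minimum. More recently, corrections to the slope $\sqrt2$ and slowly accelerating solutions have been examined in connection with event horizons [16, 17].

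Here we answer the recollapse question for decreasing potentials by a necessary and sufficient condition, which is the same for closed FRW and for Bianchi IX models. To our knowledge, no such condition was available beyond exponential potentials, and the type IX recollapse theorem is new even for them. Several of the tools are classical: the field as a time variable [18], Misner's anisotropy energy [19], comparison for cooperative systems [20], and the role of the integral of the inverse friction in overdamped motion [21]. Our normalized variables are related to those of [14].

Section 2 sets up the system, states and proves the results, and applies them to particular potentials. Section 3 contains the conclusion.

## 2. Dynamical System Analysis

We use units with $8\pi G=c=1$. A Bianchi IX metric with a comoving perfect fluid and a homogeneous scalar field can be taken diagonal [22]:

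$$ds^2=-dt^2+\frac{a^2}{4}\sum_{i=1}^3e^{2\beta_i}\omega_i^2,\qquad \beta_1=-2\beta_+,\quad \beta_{2,3}=\beta_+\pm\sqrt3\beta_- .\tag{1}$$

Here $\omega_i$ are the standard invariant forms on $S^3$. We write $\beta=(\beta_+,\beta_-)$, so that $\beta\equiv0$ is the FRW model with $k=1$. The fluid has $\rho\ge0$ and $p=(\gamma-1)\rho$, with $2/3<\gamma\le2$. The potential is $C^2$ on an interval $(\phi_-,\infty)$, where $\phi_-\ge-\infty$, and satisfies

$$V>0,\qquad \lambda=-V'/V>0 .$$

A dot denotes $d/dt$ and a prime denotes $d/d\phi$. The letters $c,C$ denote positive constants that may change from line to line. With $H=\dot a/a$ and $E=\dot\phi^2/2+V$, the field equations are

$$H^2=|\dot\beta|^2+\frac{W(\beta)}{a^2}+\frac{E+\rho}{3},\tag{2}$$

$$\dot H+H^2=-2|\dot\beta|^2-\frac{\dot\phi^2-V}{3}-\frac{3\gamma-2}{6}\rho,\tag{3}$$

$$\frac{d}{dt}(a^3\dot\beta)=-\frac a2\nabla W,\qquad \frac{d}{dt}(a^3\dot\phi)=-a^3V',\qquad \rho=Ma^{-3\gamma},\tag{4}$$

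where $M\ge0$ is constant and

$$W=\tfrac13e^{-8\beta_+}-\tfrac43e^{-2\beta_+}\cosh(2\sqrt3\beta_-)+\tfrac23e^{4\beta_+}\big(\cosh(4\sqrt3\beta_-)-1\big).\tag{5}$$

We need a few properties of $W$. With $b_i=e^{2\beta_i}$, we have $3W=\sum b_i^2-2\sum_{i<j}b_ib_j$, which is symmetric in the $\beta_i$. If $b_1$ is the smallest of the $b_i$, then

$$3W=(\sqrt{b_2}-\sqrt{b_3})^2\big[(\sqrt{b_2}+\sqrt{b_3})^2-2b_1\big]+b_1^2-4\sqrt{b_1}\ge-3 ,$$

so $W\ge-1$. At a critical point, $(b_i-b_j)(b_i+b_j-b_l)=0$ for all distinct $i,j,l$. Hence the only critical point is $\beta=0$, where $W=-1$. Finally, (5) gives

$$\partial W/\partial\beta_+\ge\tfrac83\big(e^{-2\beta_+}-e^{-8\beta_+}\big)\ge2e^{-2\beta_+}\qquad(\beta_+\ge1).\tag{6}$$

We call a solution *rolling* if $\dot\phi\ge0$ at some time. By (4), $a^3\dot\phi$ is then positive and increasing at all later times. We consider such a solution on its maximal future interval $[t_0,T)$, with $\dot\phi(t_0)>0$. Lemma 1(c) below shows that this restriction loses no solution that expands forever to infinite volume.

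Put $D=\sqrt{E/3}$ and introduce the dimensionless variables

$$s=\frac{\dot\phi}{D},\qquad w=\ln\frac EV,\qquad Q=\frac HD,\qquad r=aD,\qquad N=\ln a .\tag{7}$$

Then $w>0$, and $s=S(w):=\sqrt{6(1-e^{-w})}$ is an increasing function of $w$ with values in $(0,\sqrt6)$. Since $\dot E=-3H\dot\phi^2$, we get

$$w'=\lambda-Qs,\qquad(\ln r)'=Qf(s),\qquad N'=\frac Qs,\qquad f(s):=\frac1s-\frac s2 .\tag{8}$$

The fluid, the shear, and the curvature are collected in one quantity, the *effective curvature*

$$K:=r^2-\dot a^2=-W-a^2|\dot\beta|^2-\tfrac13a^2\rho\le1 .\tag{9}$$

The function $B=W+a^2|\dot\beta|^2$ satisfies $\dot B=-4Ha^2|\dot\beta|^2$ by (4). Therefore

$$\dot K=2H\Theta,\qquad\Theta=2a^2|\dot\beta|^2+\tfrac16(3\gamma-2)a^2\rho\ge0 .\tag{10}$$

A solution *ends in a big crunch* if $T<\infty$ and $a\to0$. A rolling solution *escapes* if $T=\infty$, $H>0$ at late times, and

$$I:=\int^\infty\frac{dt}{a\dot a}=\int\frac{dN}{\dot a^2}<\infty .\tag{11}$$

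In a closed FRW model, $I$ is the integral of $|\Omega_k|$ over the number of e-folds. During expansion, $Q^2=1-K/r^2$ and $dN=d\ln r+\tfrac12Qs\,d\phi$ give

$$|Q-1|\le\frac{|K|}{r^2},\qquad\int\frac{dN}{r^2}\le\frac1{2r_0^2}+\frac12\int\frac{Qs}{r^2}\,d\phi ,\tag{12}$$

where $r_0$ is the initial value of $r$.

By a *flat solution* we mean an expanding, rolling, spatially flat FRW solution without fluid, and we mark it with a bar. It has $Q=1$. With $\bar\chi=\ln\bar r$, its equations and its integral (11) are

$$\bar w'=\lambda-\bar s,\qquad\bar\chi'=f(\bar s),\qquad\bar I=\int^\infty e^{-2\bar\chi}\,\frac{d\phi}{\bar s}.\tag{13}$$

It exists for all large $\phi$, because $\bar w'\le\lambda$ and $\bar w'>0$ whenever $\bar s<\lambda$.

**Theorem 1.** *Let $\liminf_{\phi\to\infty}\lambda>0$. Then the finiteness of $\bar I$ does not depend on the choice of flat solution, and the following hold.*

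*(a) If $\bar I=\infty$, every rolling closed FRW or Bianchi IX solution ends in a big crunch.*

*(b) If $\bar I<\infty$, a nonempty open set of data escapes, both among closed FRW data and among Bianchi IX data.*

*The conclusion of (b) also holds, without the hypothesis on $\liminf\lambda$, whenever*

$$\int^\infty e^{-2\sqrt2\phi}\,V^{-2}\,d\phi<\infty .\tag{14}$$

**Theorem 2.** *Let $\lambda$ be eventually monotone or, more generally, let $\arctan\lambda$ have bounded variation near infinity. Put*

$$J(V)=\int^\infty\frac{1}{|V'(\phi)|}\exp\Big(2\int^\phi\frac{V}{V'}\Big)\,d\phi .\tag{15}$$

*The conclusion of Theorem 1(a) holds if $J(V)=\infty$, and that of Theorem 1(b) holds if $J(V)<\infty$.*

**Theorem 3.** *Let $V\to0$ as $\phi\to\infty$. For each $M\ge0$, the rolling closed FRW solutions that neither escape nor end in a big crunch form a set of Lebesgue measure zero in the constraint surface (2).*

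We begin with some elementary facts.

**Lemma 1.** *(a) For a rolling solution, $T<\infty$ implies $a\to0$, and $T=\infty$ implies $\phi\to\infty$.*

*(b) A rolling solution has $T<\infty$ if at some time either $H\le0$ and $s\ge\sqrt2$, or $H<0$ and $K\le0$.*

*(c) A solution with $H>0$ on $[t_0,\infty)$ is rolling if $V\to\infty$ as $\phi\downarrow\phi_-$, or if $\phi_-=-\infty$ and $a\to\infty$.*

*Proof.* (a) By (3), $\dot H+H^2\le V(\phi(t_0))/3$, so $H\le H_*$ for some $H_*>0$. If $T<\infty$, it follows that $a$ has a finite limit. Suppose the limit is positive. Then $\int^T|H|\,dt<\infty$. The inequalities $|\dot E|\le6|H|E$ and $|\dot B|\le4|H|(1+B)$ bound $\dot\phi$ and $\dot\beta$, hence $\phi$ and $\beta$, and (2) bounds $H$. The solution then extends past $T$, a contradiction. If $T=\infty$ and $\phi$ were bounded, then $\ddot\phi\ge c-3H_*\dot\phi$ would give $\liminf\dot\phi>0$, again a contradiction.

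(b) The inequality $s\ge\sqrt2$ means $g:=\dot\phi^2-V\ge0$. We have $\dot g=-6H\dot\phi^2-3V'\dot\phi>0$ when $H\le0$, and $\dot H\le-H^2-g/3$. Thus $g>0$ and $H<0$ at all later times, and $\dot H\le-H^2$ forces $T<\infty$. In the second case, $K\le0$ gives

$$H^2\ge E/3\ge\dot\phi^2/6\ge ca^{-6}.\tag{16}$$

By (10) and (16), the conditions $H<0$ and $K\le0$ persist, and $d(a^3)/dt\le-c$.

(c) Suppose $\dot\phi<0$ throughout. Then $a^3\dot\phi$ is negative and increasing, so $|\dot\phi|\le Ca^{-3}$ and $\int^\infty a^3|V'|\,dt<\infty$. This is impossible if $\phi$ stays in a compact subset of $(\phi_-,\infty)$. In the first case it does so because $V\le E\le E(t_0)$. In the second, $H^2\ge V(\phi(t_0))/3-a^{-2}$ by (9), so $a$ grows exponentially and $\dot\phi$ is integrable. ∎

### 2.1. Analysis with Small Curvature

Suppose $\liminf\lambda>0$. Compare a rolling solution with a flat solution on an interval starting at $\phi_0$ on which $|Q-1|\le1/2$. By (8) and (13), both $s$ and $\bar s$ stay above

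$$s_*=\min\Big\{s(\phi_0),\ \bar s(\phi_0),\ \tfrac12\inf_{\phi\ge\phi_0}\lambda\Big\}>0 .$$

We have $(w-\bar w)'=-(s-\bar s)-(Q-1)s$, and $s-\bar s$ has the sign of $w-\bar w$. With $\Delta=\int|Q-1|\,d\phi$, this gives

$$\int|s-\bar s|\,d\phi\le|w-\bar w|(\phi_0)+\sqrt6\,\Delta .$$

Since $f$ is bounded and Lipschitz on $[s_*,\sqrt6]$, it follows that

$$\int\big|(\ln(r/\bar r))'\big|\,d\phi\le C(s_*)\big(|w-\bar w|(\phi_0)+\Delta\big).\tag{17}$$

This applies in particular to two flat solutions. As $\bar I$ is comparable with $\int^\infty\bar r^{-2}d\phi$, its finiteness is independent of the flat solution.

**Lemma 2.** *Along an escaping solution, $\dot a\to\infty$, $Q\to1$, $|\dot\beta|/H\to0$, and $\rho/H^2\to0$. If also $\liminf\lambda>0$, then $\dot a/\bar r$ has a finite positive limit as $\phi\to\infty$, and $\bar I<\infty$.*

*Proof.* By the Cauchy–Schwarz inequality, $I<\infty$ implies $\int^\infty a\dot a\,dt=\infty$, so $a\to\infty$. Equations (3) and (9) give $a\ddot a\le r^2\le\dot a^2+1$, that is, $d\ln(\dot a^2+1)/dN\le2$. Hence

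$$\int_N^{N+1}\frac{dN}{\dot a^2}\ge\frac{e^{-2}}{\dot a^2(N)+1},$$

and so $\dot a\to\infty$. By (9) and (10), $K$ is bounded. Since $W\ge-1$, so are $a^2|\dot\beta|^2$ and $a^2\rho$. This proves the first assertion.

Now (12) and $d\phi=(s/Q)\,dN$ show that $\Delta$ is finite on a late half-line. By (17), $r/\bar r$ has a finite positive limit. Thus $\int^\infty\bar r^{-2}d\phi\le C\int^\infty r^{-2}d\phi<\infty$. ∎

**Lemma 3.** *If (14) holds, or if $\liminf\lambda>0$ and $\bar I<\infty$, then the conclusion of Theorem 1(b) holds.*

*Proof.* Take expanding data with $(\phi,\dot\phi)$ in a fixed compact rectangle in $\{\dot\phi>0\}$, with $\beta$, $a\dot\beta$, and $a^2\rho$ in fixed bounded sets, and with $a$ large. Then $r_0$ is large. These data have nonempty interior in both classes of models. While $H>0$, (9) and (10) give $|K|\le C$ uniformly.

Let $Y=e^{\sqrt2\phi}V$ in the first case, and $Y=\bar r$ for a fixed flat solution in the second. In both cases $\int^\infty Y^{-2}d\phi<\infty$ and $(\ln Y)'$ is bounded above, so $Y\to\infty$. As long as $|Q-1|\le1/2$ and $\Delta\le1$, we have

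$$r\ge c\,r_0Y,\tag{18}$$

with $c$ independent of the data. In the second case this follows from (17). In the first it follows from $E\ge V$ and

$$(\ln(r/E))'=Q\Big(\frac1s+\frac s2\Big)\ge\sqrt2\,Q .$$

By (12) and (18), $|Q-1|\le Cr_0^{-2}Y^{-2}$. For large $r_0$, this improves the assumed bounds to $|Q-1|\le1/4$ and $\Delta\le1/2$, so they hold on all of $[t_0,T)$. In particular $H>0$, and Lemma 1(a) gives $T=\infty$. Finally, (12) and (18) give $I<\infty$. ∎

### 2.2. Analysis with Positive Effective Curvature

Where $K>0$, define $\chi$ by $\dot a=\sqrt K\sinh\chi$. Then $r=\sqrt K\cosh\chi$ and $Q=\tanh\chi$. Equation (3) reads $a\ddot a=r^2(1-s^2/2)-\Theta$, while (10) gives $a\ddot a=ar\dot\chi+\Theta\sinh^2\chi$. Therefore, for either sign of $H$,

$$\chi'=\frac{1-\mu}{s}-\frac s2,\qquad w'=\lambda-s\tanh\chi,\qquad\mu=\frac\Theta K\ge0 .\tag{19}$$

For closed FRW models without fluid, this is the planar system

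$$\chi'=f(s),\qquad w'=\lambda-s\tanh\chi ,\tag{20}$$

whose solutions exist for all larger $\phi$, as for (13). The next lemma is the main estimate. It shows that two ordered solutions separate so quickly that the lower one can keep expanding only if the upper one satisfies an integral bound.

**Lemma 4.** *For $i=1,2$, let $(\chi_i,w_i)$ be $C^1$ on $[\phi_0,\infty)$, with $w_i>0$, $s_i=S(w_i)$, and $w_i'=\lambda-Q_is_i$. Let $Q_2=\tanh\chi_2$, and let $Q_1$ be either $1$ or $\tanh\chi_1$. Assume that*

$$\chi_1>\chi_2,\qquad w_1\le w_2\tag{21}$$

*at $\phi_0$, and that $(\chi_1-\chi_2)'\ge(s_2-s_1)/2$ wherever (21) holds.*

*(a) The inequalities (21) hold for all $\phi\ge\phi_0$.*

*(b) If also $\chi_2>0$ and $\chi_2'\le f(s_2)$ throughout, then $\int^\infty s_1e^{-2\chi_1}d\phi<\infty$.*

*Proof.* Put $u=w_2-w_1$ and $\delta=\chi_1-\chi_2$. Then

$$u'=s_1(Q_1-Q_2)-(s_2-s_1)Q_2 .\tag{22}$$

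While (21) holds, $\delta$ is nondecreasing, and $u'>0$ at any zero of $u$. This proves (a), with $\delta\ge\delta(\phi_0)>0$.

For (b), we first show that $u$ is bounded. Where $s_2\le2$, we have $u\le w_2\le\ln3$. On an interval where $s_2>2$, we have $\chi_2'\le-1/2$, and so

$$u'\le\sqrt6\,(1-\tanh\chi_2)\le-2\sqrt6\,(1-\tanh\chi_2)\,\chi_2' .$$

Since $\chi_2>0$, the increase of $u$ on that interval is at most $2\sqrt6\int_0^\infty(1-\tanh\xi)\,d\xi=2\sqrt6\ln2$. Thus $u$ is bounded.

Set $Z=\int_{\phi_0}^\phi s_1(Q_1-Q_2)$. By (22),

$$Z\le u+\int_{\phi_0}^\phi(s_2-s_1)\le C+2\delta .$$

On the other hand,

$$Q_1-Q_2\ge\frac{\sinh\delta}{\cosh\chi_1\cosh\chi_2}\ge e^{-2\chi_1}e^{\delta}\sinh\delta\ge c\,e^{-2\chi_1}e^{2\delta}.$$

Hence $Z'\ge c\,s_1e^{-2\chi_1}e^{Z}$. Multiplying by $e^{-Z}$ and integrating gives $c\int_{\phi_0}^\infty s_1e^{-2\chi_1}d\phi\le1$. ∎

The hypothesis on $(\chi_1-\chi_2)'$ is automatic when $\chi_1'=f(s_1)$ and $\chi_2'\le f(s_2)$, since $df/ds\le-1/2$.

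**Lemma 5.** *If a rolling solution has $T=\infty$, and $K>0$ at some time, then some flat solution has $\bar I<\infty$.*

*Proof.* First, $K$ remains positive. At a first zero we would have $H\ne0$, and Lemma 1(b) excludes $H<0$. But if $H>0$, then $K$ is nondecreasing near that time, which is impossible. By Lemma 1(a), equations (19) thus hold on a half-line $[\phi_0,\infty)$.

Let $(\tilde\chi,\tilde w)$ solve (20) with $\tilde w(\phi_0)=w(\phi_0)$ and $\tilde\chi(\phi_0)>\max\{\chi(\phi_0),0\}$. Lemma 4(a) gives $\chi<\tilde\chi$ and $s\ge\tilde s$. At a first zero of $\tilde\chi$ we would have $f(\tilde s)\le0$, hence $s\ge\sqrt2$ and $H<0$. This contradicts Lemma 1(b), so $\tilde\chi>0$ throughout.

Now apply Lemma 4(b) with $(\tilde\chi,\tilde w)$ as the second solution. As the first, take a flat solution with $\bar w=\tilde w$ and $\bar\chi>\tilde\chi$ at $\phi_0$. We get $\int^\infty\bar s\,\bar r^{-2}d\phi<\infty$, and (12) gives $\bar I<\infty$. ∎

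*Proof of Theorem 3.* Consider a rolling closed FRW solution with $T=\infty$. The proof of Lemma 1(b) also works with $g$ replaced by

$$g_1=\dot\phi^2-V+\tfrac12(3\gamma-2)\rho=-3\ddot a/a .$$

Thus $H\le0$ implies $g_1<0$, so $\dot a$ can only cross zero upward. If $a$ were bounded, then $\dot\phi\ge c$ and $V\to0$ would give $g_1\ge c$ at late times. This would imply both $H>0$ and $\dot H\le-c/3$, which is absurd. Hence $H>0$ at late times and $a\to\infty$.

For fixed $M$, both $K$ and $\mu$ are functions of $a$. Choose $a_M$ so that $K>0$ and $\mu<1$ for $a\ge a_M$. On this range $\mu$ is nonincreasing, and $d\ln(a^2/K)/dN=2(1-\mu)>0$. The identity

$$a^2/K=3e^{-w}\cosh^2\chi/V$$

then shows that, at fixed $\phi$, $a$ increases with $\chi>0$ and decreases with $w$.

For an integer $n$, let $\Sigma_n$ be the section $\{\phi=n,\ \dot\phi>0,\ H>0,\ a>a_M\}$, with coordinates $(a,w)$. Take two solutions with $T=\infty$ that cross $\Sigma_n$ with $w_1=w_2$ and $a_1>a_2$. Both keep expanding, and (21) holds at $\phi=n$. Wherever (21) holds we have $\mu_1\le\mu_2<1$, so (19) gives $(\chi_1-\chi_2)'\ge(s_2-s_1)/2$. Lemma 4(b) therefore applies. Since $r_1\ge ce^{\chi_1}$ and $\tanh\chi_1\ge\tanh\delta(n)>0$, (12) shows that the first solution escapes.

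Each line $w=\text{const}$ in $\Sigma_n$ thus contains at most one point with $T=\infty$ and $I=\infty$. These points form a Borel set, which is null by Fubini's theorem. Every exceptional solution meets some $\Sigma_n$, and the flow is $C^1$, so the exceptional data form a null set. ∎

### 2.3. Analysis with Nonpositive Effective Curvature

Anisotropy can make $K$ negative, and a type IX model then expands like an open one. We show that this can last forever only along an escaping solution.

**Lemma 6.** *A rolling solution with $H>0$ and $K\le0$ on $[t_0,\infty)$ escapes.*

*Proof.* By (16), $a\to\infty$, so $a^2\rho\to0$. Use conformal time $d\eta=dt/a$, and put $h=\dot a$ and $v=\beta_\eta$. Then $I=\int d\eta/h$. Since $a^2V/3\le r^2\le h^2$, equations (3) and (4) give

$$v_\eta=-2hv-\tfrac12\nabla W,\qquad B_\eta=-4h|v|^2,\qquad h_\eta\le h^2-2|v|^2 .\tag{23}$$

By (9), $B=W+|v|^2$ decreases to a limit $B_\infty\ge0$. In particular, $\int h|v|^2d\eta<\infty$. Also $(1/h)_\eta\ge-1$.

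If $\eta$ has a finite limit $\eta_*$, then $\int h\,d\eta=\infty$ gives $\liminf 1/h=0$. Hence $1/h\le\eta_*-\eta$ and $I<\infty$. We may therefore assume that $\eta\to\infty$.

*Step 1: $v(\eta_n)\to0$ along every sequence $\eta_n\to\infty$ on which $\beta$ is bounded.* Fix $\varepsilon>0$. Almost everywhere, the derivative of $\min(h,\varepsilon)$ is at most $(\varepsilon^2-2|v|^2)\mathbf 1_{\{h<\varepsilon\}}$. Treating the sets $\{h<\varepsilon\}$ and $\{h\ge\varepsilon\}$ separately, we obtain

$$\int_\eta^{\eta+1}|v|^2\le\frac{\varepsilon+\varepsilon^2}{2}+\frac{B(\eta)-B_\infty}{4\varepsilon}.$$

So the left side tends to zero, and so does the oscillation of $\beta$ on $[\eta_n,\eta_n+1]$. On these intervals, both the oscillation and the mean of $|v|^2=B-W(\beta)$ therefore tend to zero. This proves the claim.

*Step 2: $\beta$ is bounded.* By the permutation symmetry and $\sum\beta_i=0$, it suffices to bound $\beta_+$ from above. Suppose it is unbounded above. By (4) and (6), $a^2v_+$ is strictly decreasing wherever $\beta_+\ge1$.

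Assume first that $\beta_+\le1$ at arbitrarily late times. Then there are arbitrarily late intervals on which $\beta_+$ passes from $1$ to $2$ while staying between these values. Inside each of them $v_+>0$, so $(v_+^2)_\eta\le-2e^{-4}v_+$. Hence $v_+^2\ge2e^{-4}$ at the initial point. At that point $\beta$ lies in the set $\{\beta_+=1,\ W\le B(t_0)\}$, which is compact by (5). This contradicts Step 1.

Thus $\beta_+>1$ at all late times. Since $\beta_+$ is unbounded, $v_+>0$ at all these times. Integrating (4) and using (6), we get

$$\int^\infty a\,e^{-2\beta_+}dt<\infty .\tag{24}$$

Shift time so that $t_0=1$. The last inequality in (23) says that $\dot H\le-2|\dot\beta|^2$, so $d(tH)/dt\le H-2t|\dot\beta|^2$. As $H>0$, this gives $2\int_1^t\tau|\dot\beta|^2d\tau\le\ln a+C$. Using $2|\dot\beta|\le2\tau|\dot\beta|^2+1/(2\tau)$, we find

$$2\beta_+\le\ln a+\tfrac12\ln t+C .$$

Hence $ae^{-2\beta_+}\ge ct^{-1/2}$, which contradicts (24).

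*Step 3: $I<\infty$.* By Steps 1 and 2, $v\to0$ and $W\to B_\infty\ge0$. The only critical value of $W$ is $-1$, so $|\nabla W|\ge c$ at late times.

Next, $h\to\infty$. Otherwise $h(\eta_n)\le L$ along a sequence $\eta_n\to\infty$, and then $h\le2L$ on $[\eta_n,\eta_n+1/(2L)]$. By (23), $v$ would change on this interval by $-\nabla W(\beta(\eta_n))/(4L)+o(1)$, contrary to $v\to0$.

Equation (3) and $r\le h$ now give $|h_\eta|\le Ch^2$. Since $W_\eta=v\cdot\nabla W$, at late times

$$\Big(\frac{W_\eta}{h}+2W\Big)_\eta=\frac{\nabla^2W(v,v)-\frac12|\nabla W|^2}{h}-\frac{h_\eta}{h^2}W_\eta\le-\frac ch+C|v|\le-\frac{c}{2h}+Ch|v|^2 .$$

The function being differentiated is bounded, and $h|v|^2$ is integrable. Hence $\int d\eta/h<\infty$. ∎

*Proof of Theorem 1.* Independence of the flat solution was shown after (17), and Lemma 3 gives the existence statements. For (a), suppose a rolling solution has $T=\infty$. If $K>0$ at some time, Lemma 5 gives $\bar I<\infty$. Otherwise $K\le0$ throughout, and $H>0$ by (16) and Lemma 1(b). Lemmas 6 and 2 then give $\bar I<\infty$. Thus $\bar I=\infty$ forces $T<\infty$, and $a\to0$ by Lemma 1(a). ∎

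### 2.4. Analysis with Different Potential Forms

*Proof of Theorem 2.* The slope has a limit $\lambda_\infty\in[0,\infty]$. Put $\Psi=\int^\phi f(\lambda)$. Up to a positive factor, $J(V)=\int^\infty e^{-2\Psi}\lambda^{-1}d\phi$.

If $\lambda_\infty<\sqrt2$, then $1/\lambda\le C\Psi'$ for large $\phi$, so $J(V)<\infty$. Condition (14) also holds, and Lemma 3 applies.

If $\lambda_\infty>\sqrt2$, put $\Lambda=\int^\phi\lambda$. Then $\Psi\le C-c\Lambda$. Since $\int^\infty\lambda e^{-2c\Lambda}d\phi<\infty$, the Cauchy–Schwarz inequality gives $\int^\infty\lambda^{-1}e^{2c\Lambda}d\phi=\infty$, so $J(V)=\infty$. A flat solution started at large $\phi$ with $\bar s=\sqrt2$ keeps $\bar s\ge\sqrt2$. Then $\bar\chi$ is nonincreasing, $\bar I=\infty$, and Theorem 1(a) applies.

If $\lambda_\infty=\sqrt2$, then $\bar s\to\sqrt2$ by (13), and $1/\lambda$ has bounded variation near infinity. With $\Phi(w)=\int_0^wd\xi/S(\xi)$, we have

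$$(\bar\chi-\Psi)'=(\lambda-\bar s)\Big(\frac12+\frac1{\lambda\bar s}\Big)=\frac{\bar w'}2+\frac{(\Phi(\bar w))'}{\lambda}.\tag{25}$$

Integration by parts shows that $\bar\chi-\Psi$ converges. Hence $\bar I$ and $J(V)$ are finite together, and Theorem 1 applies. ∎

Table 1 lists the consequences. To compare with [8], we use its variables $x=\dot\phi/(\sqrt6H)$, $y=\rho/3H^2$, and $z=V/3H^2$. In our notation, $x=s/(\sqrt6Q)$ and $z=e^{-w}/Q^2$.

Table 1: Future of the rolling closed FRW and Bianchi IX solutions.

| Potential | Parameters | $J(V)$ | Behavior |
|---|---|---|---|
| $V_0e^{-\lambda\phi}$ | $0<\lambda<\sqrt2$ | Finite | An open set escapes |
| $V_0e^{-\lambda\phi}$ | $\lambda\ge\sqrt2$ | Infinite | All end in a big crunch |
| $V_0\exp(-Ae^{\sqrt2\alpha\phi})$ | $A,\alpha>0$ | Infinite | All end in a big crunch |
| $V_0\phi^{-\alpha}$ | $\alpha>0$ | Finite | An open set escapes |
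| $V_0\phi^qe^{-\sqrt2\phi}$ | $q\le1/2$ | Infinite | All end in a big crunch |
| $V_0\phi^qe^{-\sqrt2\phi}$ | $q>1/2$ | Finite | An open set escapes |

*2.4.1. Analysis with Simple Exponential Potential.* Here $\Psi=f(\lambda)\phi$, so $J(V)=\infty$ exactly when $\lambda\ge\sqrt2$. By Lemma 1(c), no closed FRW or Bianchi IX solution then expands forever, whatever the initial sign of $\dot\phi$. For $\lambda<\sqrt2$, Lemma 2 and (8) give $s\to\lambda$ along escaping solutions, which is the known power law inflation [12, 14].

*2.4.2. Analysis with Double Exponential Potential Form.* The slope $\lambda=\sqrt2\alpha Ae^{\sqrt2\alpha\phi}$ increases to infinity. Every rolling closed solution ends in a big crunch, and no closed solution expands forever to infinite volume.

In [8], the point $F_1$, where $(x,y,z,\lambda)=(0,0,1,0)$, is proposed as a late time attractor. In fact no FRW solution, with any $k$, approaches it as $N\to\infty$. Such a solution would have $\phi\to-\infty$, hence $\dot\phi<0$ throughout and $|\dot\phi|\le Ca^{-3}$. It would also have $H\to\sqrt{V_0/3}$. Then $\dot\phi$ would be integrable, a contradiction.

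*2.4.3. Analysis with Inverse Power Law Potential Form.* Here $\lambda=\alpha/\phi\to0$. By Lemma 2 and (8), every escaping solution has $s\to0$ and converges to the nonhyperbolic point $G_1=(0,0,1,0)$. By Theorem 3, almost every rolling closed FRW solution either ends in a big crunch or converges to $G_1$.

The point $G_2=(1,0,0,0)$, also listed as stable in [8], attracts no expanding solution for any $k$. Convergence to it would require $w\to\infty$, whereas (8) would give $w'\to-\sqrt6$.

*2.4.4. Analysis with Nearly Critical Potential Form.* Let $V=V_0\phi^qe^{-\sqrt2\phi}$ for large $\phi$. Then $\lambda=\sqrt2-q/\phi$ and $f(\lambda)=q/\phi+O(\phi^{-2})$. By (25), $\bar r\sim C\phi^q$. If $q>0$, it follows that $\bar s<\sqrt2$ at some large $\phi$, and this persists because $\lambda<\sqrt2$. By Lemma 2, the conformal time $\int dN/\dot a$ of an escaping solution is comparable with $\int^\infty\phi^{-q}d\phi$. There are therefore three regimes.

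(1) For $0<q\le1/2$, every flat solution eventually accelerates forever, with $aH\to\infty$. Nevertheless, every rolling closed solution ends in a big crunch, however small its initial curvature.

(2) For $1/2<q\le1$, an open set of closed FRW solutions escapes, and these solutions have no event horizon.

(3) For $q>1$, the escaping closed FRW solutions have an event horizon.

The constant $1/2$ does not depend on monotonicity of the slope. If $\lambda\le\sqrt2-q/\phi$ for large $\phi$, with $q>1/2$, then (14) holds. If $\lambda\ge\sqrt2-1/(2\phi)$ for large $\phi$, then comparison in (13) with the case $q=1/2$ gives $\bar r\le C\phi^{1/2}$, so $\bar I=\infty$.

*2.4.5. Analysis with Oscillating Slope.* When $\lambda$ oscillates, the decay rate that forces recollapse is $\sqrt6$ rather than $\sqrt2$.

Suppose $\liminf\lambda>0$ and $V\le Ce^{-\sqrt6\phi}$ for large $\phi$. By (13), $\bar w\ge\int^\phi(\sqrt6-\bar s)-C$. If this integral diverges, then $\bar s\to\sqrt6$. If it converges, we use $f(\bar s)\le f(\sqrt6)+C(\sqrt6-\bar s)$. In both cases $\bar\chi\to-\infty$, so every rolling closed solution ends in a big crunch.

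No smaller rate suffices. Given $\lambda_0\in[\sqrt2,\sqrt6)$, choose a smooth periodic function $\sigma$ with values in $(0,\sqrt6)$, with mean $\lambda_0$, and with the mean of $1/\sigma$ greater than $\lambda_0/2$. This is achieved by making $\sigma$ very small on a fixed small part of its period. Put $\bar s=\sigma(\phi/L)$, $\bar w=S^{-1}(\bar s)$, and $\lambda=\bar s+\bar w'$. For large $L$, this slope is positive and periodic, and $Ve^{\lambda_0\phi}$ is periodic. Since $\bar\chi$ grows linearly, an open set of closed solutions escapes.

Finally, the hypothesis on $\liminf\lambda$ in Theorem 1 cannot simply be dropped.

**Proposition 1.** *There is a smooth potential with $V>0$ and $V'<0$ for which a flat solution has $\bar I<\infty$, while every rolling closed FRW solution ends in a big crunch.*

*Proof.* We construct $\lambda$ on $[0,\infty)$, with values in $(0,2]$, in consecutive blocks of length at least one. We follow the flat solution with $\bar s(0)=\bar\chi(0)=1$. It has $\bar s\le2$ and $\bar\chi'\ge-1/2$.

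Enumerate the solutions of (20) with $(\chi,w)=(j,1/j)$ at $\phi=m$, for integers $j\ge1$ and $m\ge0$, so that the $n$th has $m<n$. Block $n$ starts with $\bar\chi\ge n$. It has three parts, which drive the $n$th solution $(\chi,w)$ into the region $\{\chi<0,\ s>\sqrt2\}$.

First take $\lambda=1$, for at least unit length, until $u=w-\bar w>0$. This must happen. Otherwise $\chi'\ge f(\bar s)\to1/2$, so $\chi\to\infty$, $s\to1$, and $\chi\sim\phi/2$. We have $u'=-(s-\bar s)+s(1-\tanh\chi)$, and $dS/dw=5/2$ at $s=1$. With $u\le0$, this gives $u'\ge-2u+e^{-3\phi/2}$ for large $\phi$, so $e^{2\phi}u\to+\infty$, a contradiction. After a universally bounded length we have $\bar\chi'\ge1/4$, so this part contributes at most $Ce^{-2n}$ to $\int e^{-2\bar\chi}d\phi$.

Next take $\lambda=\varepsilon$ over a length $L$ with $\Phi(\bar w)<L<\min\{\Phi(w),\Phi(\bar w)+1\}$, the values being taken at the start of this part. This length is universally bounded, so the contribution is again at most $Ce^{-2n}$. Since $(\Phi(w))'\ge-1$, the closed solution has $w$ bounded away from zero and $\chi$ bounded above, independently of $\varepsilon$. Since $(\Phi(\bar w))'=\varepsilon/\bar s-1$, the flat solution has $\int d\phi/\bar s\ge c/\varepsilon$. The final value of $\bar\chi$ therefore tends to infinity as $\varepsilon\to0$.

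Last, take $\lambda=2$. Then $w'\ge2-s$, so the closed solution reaches $s>3/2$ and $\chi<0$ within a length independent of $\varepsilon$. Choose $\varepsilon$ so small that this part contributes less than $e^{-2n}$ and ends with $\bar\chi>n+1$.

By continuous dependence, the jumps of $\lambda$ can be smoothed on short intervals as each block is built, without losing these properties. Then $\int^\infty e^{-2\bar\chi}d\phi<\infty$, and (12) gives $\bar I<\infty$.

Suppose a rolling closed FRW solution had $T=\infty$. It cannot have $K\le0$ throughout, since Lemma 1(b) and (16) would give $a\to\infty$ and $K\to1$. As in Lemma 5, it therefore obeys (19) for all large $\phi$. At some integer $\phi=m$ it satisfies $\chi<j$ and $w>1/j$ for some $j$. Lemma 4(a) then forces it into the region $\{\chi<0,\ s>\sqrt2\}$, contrary to Lemma 1(b). ∎

The restriction $\gamma>2/3$ is also necessary. For $0\le\gamma\le2/3$, an expanding closed FRW solution with $a^2\rho\ge3$ keeps $K\le0$, so a rolling one expands forever for every $V$.

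## 3. Conclusion

We have obtained a necessary and sufficient condition for the recollapse of all rolling closed FRW and Bianchi IX models with a perfect fluid and a positive decreasing potential. When the slope stays away from zero, the condition is the divergence of $\int^\infty dt/(a\dot a)$ along one flat solution. When the slope is eventually monotone, it is the divergence of the explicit integral (15). Neither the fluid nor the anisotropy changes the condition.

For the potentials of [8], recollapse is unavoidable in the exponential case with $\lambda\ge\sqrt2$ and in the double exponential case. In the inverse power law case, almost every rolling closed FRW solution that avoids a big crunch converges to $G_1$. The borderline among power corrections to the critical exponential is $\phi^{1/2}e^{-\sqrt2\phi}$. It shows that eternal acceleration of the flat model is not enough to save a closed universe.

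The results concern homogeneous models with an untilted fluid. We have not extended the measure zero statement of Theorem 3 to type IX. Nor have we given a criterion for potentials that have $\liminf\lambda=0$ and violate (14); Proposition 1 shows that a single flat solution does not decide their fate.

## Data Availability

The work is analytical and involves no data or numerical computation.
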